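\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Drawn strong Ramsey games with large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strong Ramsey game with target $G$, two players alternately claim edges of the countably infinite complete $k$-uniform hypergraph, and the first to own a copy of $G$ wins. Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid found a target for which the second player can force a draw. Their strategy depends on a vertex of degree $2$, and they asked whether, given $d \geq 3$, a draw is possible for some $k$ and some target of minimum degree at least $d$. We prove that it is, for every $d \geq 3$ and every $k \geq 2$. For $k=2$ our target is a $d$-vertex-connected graph which contains $K_d$. The drawing strategy is explicit, and is based on a Maker-Breaker strategy which wastes no move.
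\end{abstract}

\section{Introduction}
\label{sec::intro}

A \emph{strong game} is given by a set $X$, the \emph{board}, and a family of finite subsets of $X$, the \emph{winning sets}. Red and Blue alternately claim one unclaimed element of the board. Red starts, and whoever first owns a whole winning set wins. It may happen that nobody ever does, either because the board runs out or because play goes on forever. Strategy stealing rules out a winning strategy for Blue, so the game is called a \emph{draw} if Blue can keep Red from winning.

Let $G$ be a finite $k$-uniform hypergraph, or \emph{$k$-graph} for short. In the \emph{strong Ramsey game} ${\mathcal R}^{(k)}(G,n)$ the board is the edge set of the complete $k$-graph on $n$ vertices, and the winning sets are the copies of $G$. For large $n$ Red wins, by Ramsey's Theorem and strategy stealing. This argument gives no bound independent of $n$ on the length of the game, and it does not decide the game ${\mathcal R}^{(k)}(G,\aleph_0)$, played on the vertex set $\mathbb N$. A well known problem of Beck~\cite{BeckRamsey, BeckBook} asks whether Red wins ${\mathcal R}^{(2)}(K_q,\aleph_0)$. He does for $q \leq 4$ (see~\cite{BeckRamsey, BG}), and the problem is open for every $q \geq 5$.

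Much more is known about \emph{weak} games, in which Maker tries to occupy a winning set and Breaker only tries to stop him. Ferber and Hefetz~\cite{FH, FHkcon} showed how to pass from weak games to strong ones. A player who follows a Maker strategy with almost no wasted moves leaves his opponent no time to waste any, and so only a few rigid endgames have to be examined. In~\cite{FHkcon} they obtained such a strategy for the vertex-connectivity game, by designing a special family of highly connected graphs which can be assembled through simple auxiliary games. We use this method on behalf of the second player.

That speed can also serve Blue was discovered by Hefetz, Kusch, Narins, Pokrovskiy, Requil\'e and Sarid~\cite{HKNPRS}, who constructed a $5$-graph $G$ for which ${\mathcal R}^{(5)}(G,\aleph_0)$ is a draw. David, Hartarsky and Tiba~\cite{DHT} proved that the graph $K_6 \setminus K_4$ gives a draw on two disjoint infinite complete graphs, and derived a $4$-uniform example on one board. Ai, Gao, Xu and Yan~\cite{AGXY} found infinitely many examples on two boards, and Bowler and Ortm\"uller~\cite{BO} showed that a $3$-uniform version of $K_6 \setminus K_4$ gives a draw on one board.

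Each of the targets just mentioned has a vertex of degree $2$. Once Blue owns the rest of the target, he can keep trying new vertices in that role, each time threatening to win in one move. This is impossible if the minimum degree is at least $3$: a move which brings a new vertex into a player's hypergraph then creates no such threat, so every sequence of moves which create them is finite. Since cliques on four or more vertices are of this kind, it was asked in~\cite[Section 5]{HKNPRS} whether, given $d \geq 3$, there is a drawn target of minimum degree at least $d$ in some uniformity. We show that there is one in every uniformity.

\begin{theorem} \label{th::main}
For all integers $k \geq 2$ and $d \geq 3$ there is a finite $k$-graph $G$ of minimum degree $d$ such that ${\mathcal R}^{(k)}(G,\aleph_0)$ is a draw. For $k=2$, the graph $G$ is $d$-vertex-connected and contains $K_d$.
\end{theorem}

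Thus no lower bound on the minimum degree, the connectivity or the clique number of a graph guarantees a win for Red. Blue's strategy also works on finite boards until the vertices are used up.

\begin{corollary} \label{cor::finite}
For the $k$-graph $G$ of Theorem~\ref{th::main} there is a constant $C$ such that, for all large $n$, Red wins ${\mathcal R}^{(k)}(G,n)$ but cannot force a win within $n-C$ moves.
\end{corollary}

Our target consists of a $k$-graph $H$ and one more vertex $z$. Two of the $d$ edges at $z$ have prescribed places in $H$, whereas the others can be placed in many ways. Blue builds $H$ in exactly $e(H)$ moves, parries Red's threats, and then makes threats of his own. This outline is taken from~\cite{HKNPRS}, as is the idea of a target which remains rigid when two edges are deleted. There are two new difficulties. First, each of Blue's threats takes $d-1$ further moves to carry out, so Red may ignore it and start a race. Second, $H$ must have large minimum degree, must be buildable without waste, and must be almost rigid. The last two demands pull in opposite directions, since Maker can be sure of getting an edge only if it has an equally good alternative when he claims it. In our construction later edges destroy the alternatives to earlier ones, and the last alternatives are destroyed by $z$.

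After fixing notation in Subsection~\ref{subsec::notation}, we construct $H$ and $G$ in Section~\ref{sec::family}. Section~\ref{sec::auxiliary} shows how to build the parts of $H$, and Section~\ref{sec::weak} combines these strategies. Theorem~\ref{th::main} and Corollary~\ref{cor::finite} are proved in Section~\ref{sec::strong}. Some remaining questions are collected in Section~\ref{sec::open}.

\subsection{Notation and terminology}
\label{subsec::notation}

We write $[n] = \{1, \ldots, n\}$. For a $k$-graph $F$, the symbols $V(F)$, $e(F)$, $d_F(v)$ and $\delta(F)$ stand for its vertex set, its number of edges, the degree of $v$ and the minimum degree. We often identify $F$ with its edge set. If $\pi$ is a $(k-1)$-set and $u \notin \pi$, then $u\pi$ denotes the edge $\{u\} \cup \pi$, which \emph{joins} $u$ to $\pi$.

A permutation $\phi$ of $V(F)$ \emph{breaks} an edge $e \in F$ if $\phi(e) \notin F$. If $\phi$ breaks at most two edges, then $\phi(F)$ arises from $F$ by deleting at most two edges and adding equally many. In that case
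\begin{equation} \label{eq::degrees}
|d_F(\phi(v)) - d_F(v)| \leq 2 \quad \text{for every } v \in V(F).
\end{equation}

During a game, an edge is \emph{free} if nobody has claimed it, and a vertex is \emph{fresh} if it lies in no claimed edge.

\section{A family of almost rigid graphs}
\label{sec::family}

Fix $k \geq 2$ and $d \geq 3$, and put $D = 20d$. Choose $J \geq D$ so large that the number $\gamma$ of subsets of $[J]$ with at least $D$ elements satisfies
$$
2^J/\gamma \leq 1 + 1/(8D^2).
$$
Call an integer \emph{special} if it exceeds $J+D$ and is congruent to $D/2$ modulo $D$.

We use two main building blocks. A ladder pins down many old vertices, and leaves a smaller number of new vertices to be pinned down. A tower has enough symmetry to deal with the bounded number of vertices which remain at the end.

\subsection{Pools and ladders}

A \emph{$(j,s)$-pool} consists of \emph{hubs} $h_0, \ldots, h_j$ and of pairwise disjoint \emph{classes} $U_S$ of size $s$, one for every $S \subseteq [j]$. The neighbors of a vertex of $U_S$ are $h_0$ and the hubs $h_i$ with $i \in S$. There are no other edges.

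Let $X$ be a graph and let $s_1, \ldots, s_L$ be vertices of $X$, not necessarily distinct, called \emph{anchors}. Put $t = \lceil (L/\gamma)^{1/3} \rceil$. Fix a sequence $S_1, \ldots, S_L$ of subsets of $[J]$, each of size at least $D$, in which no set occurs more than $t^3$ times. To \emph{attach a ladder} to these anchors is to do the following.
\begin{description}
\item [(L1)] Add $D$ new, pairwise disjoint $(J, 2t^3+t^2)$-pools.
\item [(L2)] For each of these pools, add a new vertex $w_0$, choose distinct vertices $w_i, x_i \in U_{S_i}$ for $i \in [L]$, and add the edges $w_{i-1}w_i$ and $w_{i-1}x_i$ for $i \in [L]$. These edges form a tree, the \emph{comb} of the pool. The path $w_0 \ldots w_L$ is its \emph{spine} and $x_i$ is its $i$th \emph{tooth}.
\item [(L3)] For every $i \in [L]$, add a new vertex $y_i$, called a \emph{rung}, and join it to $s_i$ and to the $i$th tooth of each of the $D$ combs.
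\end{description}
The rungs, the teeth and the vertices $w_1, \ldots, w_{L-1}$ of each comb are the \emph{inner} vertices of the ladder. Their degrees lie between $D+1$ and $J+4$. All other new vertices, including the hubs, form the \emph{boundary} of the ladder. As $L \to \infty$, the size of the boundary is
$$
D \left( 2^J(2t^3+t^2) - 2L + J + 3 \right) \leq L/(4D) + o(L).
$$
Fix $L_0 \geq D$ such that, for every $L \geq L_0$, the boundary has fewer than $L/(2D)$ vertices, $t^2 \geq D$, and Lemma~\ref{lem::buildLadder} below applies. The number $L_0$ depends only on $d$; it does not depend on $X$ or on the anchors. Put
$$
M = 2DL_0, \qquad \ell = DM, \qquad N = D + 2d + 8k + 1.
$$

\subsection{The tower}

A \emph{house at $p$} is a cycle $p\,v\,u\,w\,u'\,p$ together with the chord $pu$; the vertex $w$ is its \emph{top}. A \emph{brick} with \emph{terminals} $p$ and $q$ consists of three houses at $p$ which share no other vertex, and of three further vertices $q, y, y'$. The vertex $y$ is joined to $q$ and to the top of the first house, and $y'$ is joined to $q$ and to the top of the second house. A brick is connected and has no bridge.

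Let $n_1, \ldots, n_\ell > N$ be integers, to be chosen shortly. A \emph{node} of \emph{level} $i$, where $0 \leq i \leq \ell$, is a sequence $\sigma = (\sigma_1, \ldots, \sigma_i) \in [n_1] \times \cdots \times [n_i]$. We write $\sigma|j$ for its initial segment of length $j$, and $\sigma^- = \sigma|(i-1)$ for its \emph{parent}. Take a vertex $p_\emptyset$ and pairwise disjoint bricks $Q_\sigma$ with terminals $p_\sigma, q_\sigma$, one for every node $\sigma \neq \emptyset$. Join both $p_\sigma$ and $q_\sigma$ to $p_{\sigma^-}$.

The \emph{cell} $C_\sigma$ of a node $\sigma$ of level $i \geq 1$ consists of the vertices of $Q_\sigma$ and of all $Q_\tau$ such that $\tau$ properly extends $\sigma$ and $\tau_{i+1} > N$. Every cell induces a connected graph with no bridge. Replacing the initial segment $\sigma$ by another node $\sigma'$ of level $i$ gives a natural bijection from $C_\sigma$ to $C_{\sigma'}$. Vertices which correspond under these bijections are said to occupy the same \emph{position} of level $i$. A node, and likewise its cell, is \emph{live} if all entries of the node are at most $N$. The live cells are pairwise disjoint. The live nodes form a complete $N$-ary rooted tree $\Lambda$ of depth $\ell$.

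For every $i \in [\ell]$ we will choose a list of $r_i$ positions of level $i$, with repetitions, and set $n_i = 2^{r_i}N$. For every $j \in [r_i]$ we add a \emph{hub} $h_{i,j}$. For every node $\sigma$ of level $i$ with $\sigma_i \leq n_i/2^j$, this hub is joined to the vertex of $C_\sigma$ which occupies the $j$th position on the list. The resulting graph is the \emph{tower}.

Consider a vertex of a live cell of level $i$. It is adjacent to no hub of a level smaller than $i$. It is adjacent to $h_{i,j}$ exactly when its position is the $j$th on the list. Its neighbors among the hubs of larger levels, and the number of its neighbors which are not hubs, depend only on its position and on the lists of the levels larger than $i$. We can therefore choose the lists in the order $i = \ell, \ldots, 1$ so that the following holds.
\begin{description}
\item [(T1)] Every vertex of a live cell is adjacent to at least $D$ hubs, and its degree is a special number which depends only on its position in that cell. Different positions, of the same level or not, have different degrees.
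\end{description}
The same description of the neighborhoods gives a second property.
\begin{description}
\item [(T2)] Every automorphism $\theta$ of the rooted tree $\Lambda$ induces an automorphism of the tower. It maps each live cell $C_\sigma$ to $C_{\theta(\sigma)}$, preserving positions, and fixes all other vertices.
\end{description}

\subsection{The target}

Let $K$ be the following graph. Take sets $Y_0 \supset \cdots \supset Y_{d-1}$ with $|Y_i| = 4^{2d-i}$, a vertex $v_0 \notin Y_0$, and vertices $v_i \in Y_{i-1} \setminus Y_i$ for $i \in [d-1]$. Join each $v_i$ to all of $Y_i$. The vertices $v_0, \ldots, v_{d-1}$ span a copy of $K_d$.

Choose $J'$ so that $J'+1$ is a special number which is not used in (T1). Let $X_0$ be the disjoint union of $K$, the tower and a $(J',2d)$-pool. Let $Z$ be the class $U_{[J']}$ of this pool. Let $P_0$ be the set of vertices of $X_0$ which lie neither in $Z$ nor in a live cell. Since $P_0$ contains the hubs of the tower, $|P_0| \geq \ell \geq L_0$.

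Suppose that $X_j$ and $P_j$ have been defined. The \emph{demand} of $v \in P_j$ is the unique integer $a$ with $D \leq a < 2D$ for which $D$ divides $d_{X_j}(v) + a$. The \emph{anchor list} of $P_j$ contains each vertex of $P_j$ as many times as its demand. If $|P_j| \geq L_0$, we obtain $X_{j+1}$ by attaching a ladder to this list, and let $P_{j+1}$ be the boundary of the ladder. The length $L$ of the list satisfies $L_0 \leq L < 2D|P_j|$, so $|P_{j+1}| < |P_j|$. Hence the process stops at some $r \geq 1$ with $|P_r| < L_0$.

The anchor list of $P_r$ has fewer than $M$ entries. Add new vertices $c_1, \ldots, c_M$, called \emph{pointers}, and join $c_j$ to the $j$th entry of this list if there is one. Call the resulting graph $X^*$. For a leaf $\sigma$ of $\Lambda$ define
$$
\Gamma_\sigma = X^* \cup \left\{ c_{\lceil i/D \rceil}\, p_{\sigma|i} : i \in [\ell] \right\}.
$$
Thus every pointer is responsible for $D$ consecutive levels. No anchor lies in $Z$ or in a live cell. Hence the automorphism of (T2), extended by the identity, maps $\Gamma_\sigma$ onto $\Gamma_{\theta(\sigma)}$, and every permutation of $Z$ is an automorphism of $\Gamma_\sigma$. Fix a leaf $\lambda$ of $\Lambda$ and put $\Gamma = \Gamma_\lambda$. The degrees in $\Gamma$ are as follows.
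\begin{description}
\item [(D1)] In $P_0 \cup \cdots \cup P_r$ they are positive multiples of $D$, and in $P_0$ they are at least $2D$.
\item [(D2)] For pointers they are $D$ or $D+1$, and for inner vertices of ladders they lie between $D+1$ and $J+4$.
\item [(D3)] In $Z$ they equal $J'+1$, and in live cells they exceed the values in (T1) by $0$ or $1$.
\end{description}
In particular, $\delta(\Gamma) \geq D$.

We pass to uniformity $k$ as in~\cite{DHT}. Let $A$ be a set of $k-2$ new vertices, let $H = \{e \cup A : e \in \Gamma\}$, and put $m = e(H)$. The two sets $A \cup \{p_\lambda\}$ and $A \cup \{q_\lambda\}$ are the \emph{main ports} of $H$. The $2d$ sets $A \cup \{v\}$ with $v \in Z$ are its \emph{side ports}. The target $G$ is obtained from $H$ by joining a new vertex $z$ to both main ports and to $d-2$ side ports. Up to isomorphism it does not matter which side ports are used, and $\delta(G) = d$.

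\begin{proposition} \label{prop::connected}
For $k=2$, the graph $G$ is $d$-vertex-connected and contains $K_d$.
\end{proposition}

\begin{proof}
We have $K_d \subseteq K \subseteq G$. Delete fewer than $d$ vertices from $G$; all statements below concern the surviving vertices. Consider one ladder. Any two hubs of one of its pools had at least $t^2 \geq D$ common neighbors, and every inner vertex of the pool was adjacent to at least $D$ of its hubs. The teeth of any two combs were linked by $L \geq D$ disjoint paths through the rungs, and every rung was adjacent to $D$ teeth. So the hubs and inner vertices of the ladder lie in one component.

For $j < r$, every vertex of $P_j$ was adjacent to at least $D$ rungs of the $(j+1)$st ladder. If $j \geq 1$, then $P_j$ includes the hubs of the $j$th ladder. Hence a single component contains $P_0, \ldots, P_{r-1}$ and all inner vertices. The remaining vertices belong to it as well. Indeed, those of $Z$ and of the live cells had at least $D$ neighbors in $P_0$, the pointers had $D$ neighbors in live cells, the vertices of $P_r$ were adjacent to at least $D$ pointers, and $z$ had $d$ neighbors.
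\end{proof}

\begin{proposition} \label{prop::rigid}
Let $\phi$ be a permutation of $V(\Gamma)$ which breaks at most two edges. Then $\phi(Z) = Z$, and there is a leaf $\tau$ of $\Lambda$ with $\tau|(\ell-2) = \lambda|(\ell-2)$ such that $\phi(\Gamma) = \Gamma_\tau$, $\phi(p_\lambda) = p_\tau$ and $\phi(q_\lambda) = q_\tau$.
\end{proposition}

\begin{proof}
By~\eqref{eq::degrees} and (D1)--(D3), $\phi$ maps $Z$ onto itself, and it maps every vertex of a live cell to a vertex in the same position of a live cell. We determine $\phi$ in three steps.

\medskip
\noindent \textbf{Step 1: the live cells.} Call a live cell \emph{split} if its image is not a live cell. There are no edges between distinct cells of one level, and every cell induces a connected graph with no bridge. Hence a split cell spans at least two broken edges. A level cannot have exactly one split cell, because its image would have to be the one live cell of that level left over by the others. So no cell is split, and $\phi$ induces a permutation $\theta$ of $\Lambda$ which preserves levels.

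Suppose that $\theta(\sigma)^- \neq \theta(\sigma^-)$ for some live $\sigma$. Then $\sigma$ has level at least $2$, and both edges from $p_{\sigma^-}$ to $C_\sigma$ are broken. Moreover, one of the $N$ live children of $\theta(\sigma^-)$ is the image of a node which is not a child of $\sigma^-$. That node yields two more broken edges, a contradiction. Thus $\theta$ is an automorphism of $\Lambda$.

\medskip
\noindent \textbf{Step 2: the pointers and $P_r$.} Let $c$ be a pointer. The vertex $\phi(c)$ lies in no live cell, and it has a neighbor in a live cell of a level for which $c$ is responsible. So either $\phi(c) = c$ or $\phi(c) \in P_0$. The latter is excluded by~\eqref{eq::degrees}, (D1) and (D2). Every $v \in P_r$ is joined to some pointer by an unbroken edge, and $v$ is the only neighbor of this pointer outside the live cells. Hence $\phi(v) = v$.

\medskip
\noindent \textbf{Step 3: the ladders.} Let $1 \leq j \leq r$ and assume that $\phi$ fixes every vertex of $P_j$, the boundary of the $j$th ladder. We show that it fixes the inner vertices of this ladder and every vertex of $P_{j-1}$.

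An inner vertex of a pool is adjacent to at least $D$ hubs of that pool, and these are fixed. A vertex outside the classes of the pool is adjacent to at most one of its hubs. As the boundary is fixed, $\phi$ permutes the inner vertices of each pool. So it permutes the vertices of each comb, and fixes $w_0$ and $w_L$. Each comb is an induced subgraph of $\Gamma$, and its only automorphism which fixes $w_0$ and $w_L$ is the identity. Hence a comb with no broken edge is fixed pointwise. There are at least $D-2$ such combs. Every rung is therefore joined by an unbroken edge to a fixed tooth whose other neighbors are all fixed. It follows that the rungs are fixed.

Suppose that some comb is not fixed pointwise. In this comb, if $x_iy_i$ is unbroken then $x_i$ is fixed, and if $w_{i-1}x_i$ is unbroken as well then $w_{i-1}$ is fixed. The comb contains a broken edge, so at most one of the edges $x_iy_i$ is broken, and at most one tooth is moved. Hence some spine vertex is moved. Since the spine is the only path from $w_0$ to $w_L$ in the comb, some spine edge is broken. Each moved spine vertex $w_{i-1}$ accounts for a further broken edge, namely $w_{i-1}x_i$ or $x_iy_i$. So exactly one spine vertex $w$ is moved, and $\phi$ exchanges it with a tooth $x$. The edge from $x$ to its rung is then broken. So are at least two comb edges at $w$, because in the comb $w$ has degree $3$ and $x$ has degree $1$. This gives three broken edges, a contradiction.

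Finally, every $v \in P_{j-1}$ is joined by an unbroken edge to a rung. This rung and its other neighbors are fixed, so $\phi(v) = v$.

\medskip
By downward induction on $j$, the permutation $\phi$ fixes every vertex outside $Z$ and the live cells. With $\tau = \theta(\lambda)$ we get $\phi(\Gamma) = \Gamma_\tau$, $\phi(p_\lambda) = p_\tau$ and $\phi(q_\lambda) = q_\tau$. The number of broken edges is the number of $i$ with $\tau|i \neq \lambda|i$, so $\tau|(\ell-2) = \lambda|(\ell-2)$.
\end{proof}

A \emph{core} is a copy of $H$ with vertices in $\mathbb N$. Two cores are \emph{close} if they share at least $m-2$ edges. An edge \emph{touches} a pair of $(k-1)$-sets if it contains one of them. The next statement contains all the structural information used in Section~\ref{sec::strong}.

\begin{corollary} \label{cor::cores}
Let $H_1$ be a core.
\begin{description}
\item [(i)] We have $\delta(H_1) \geq 20d$, and the main ports and side ports of $H_1$ are determined by its edge set. Joining a vertex outside $H_1$ to both main ports and to any $d-2$ side ports gives a copy of $G$.
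\item [(ii)] If a core $H_2$ is close to $H_1$, then the two have the same vertices and the same side ports. If moreover $H_2 \neq H_1$, then no main port of either is a port of the other.
\item [(iii)] There are a set $H_1^- \subseteq H_1$ of $m-2$ edges and a family of pairwise disjoint pairs of $(k-1)$-sets, called \emph{sockets}, with the following property. If a core $H_2$ is close to $H_1$, then the edges of $H_2 \setminus H_1^-$ together touch exactly one socket, and this socket is the pair of main ports of $H_2$.
\end{description}
\end{corollary}

\begin{proof}
We may assume that $H_1 = H$. Since $\delta(H) \geq D > 2$, every core which is close to $H$ has the form $\phi(H)$, where $\phi$ is a permutation of $V(H)$ which breaks at most two edges. The vertices of $A$ have degree $m$, and all other degrees are smaller than $|V(\Gamma)| < m-2$. So $\phi(A) = A$ by~\eqref{eq::degrees}, and Proposition~\ref{prop::rigid} applies to the restriction of $\phi$ to $V(\Gamma)$. The graphs $\Gamma_\tau$ are distinct and the pairs $\{p_\tau, q_\tau\}$ are disjoint from each other and from $Z$. This gives (i) and (ii). For (iii), take as sockets the pairs $\{A \cup \{p_\tau\}, A \cup \{q_\tau\}\}$ for the leaves $\tau$ of $\Lambda$. Obtain $H^-$ by deleting the edges $A \cup \{c_M, p_{\lambda^-}\}$ and $A \cup \{c_M, p_\lambda\}$.
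\end{proof}

\section{Auxiliary games}
\label{sec::auxiliary}

The games in this section are played on the edges of the complete graph on $\mathbb N$, and Breaker claims at most one edge per turn. Maker builds a structure \emph{without waste} if he completes it in as many moves as it has edges. Except in Lemma~\ref{lem::buildClique}, he starts on his turn from an arbitrary position with finitely many claimed edges. Whenever he adds a vertex to his graph, he chooses a fresh one.

\subsection{A pairing game}

\begin{lemma} \label{lem::pairing}
Given finitely many pairwise disjoint pairs of vertices, Maker can join a new vertex to exactly one vertex of each pair without waste. He can in addition join it to one prescribed vertex $s$ outside these pairs.
\end{lemma}

\begin{proof}
Maker picks a fresh vertex $y$, and starts with $ys$ if $s$ is given. Call a pair \emph{served} once he has joined $y$ to it. If Breaker has just joined $y$ to a vertex of an unserved pair, Maker joins $y$ to the other vertex of that pair. Otherwise he serves any unserved pair. After each of Maker's moves, both edges from $y$ to every unserved pair are free, so he can always continue.
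\end{proof}

\begin{corollary} \label{cor::buildPool}
Maker can build any $(j,s)$-pool without waste.
\end{corollary}

\begin{proof}
He joins $h_0$ to $2^js$ fresh vertices, which form a single class. For $i = 1, \ldots, j$ he divides every current class into pairs and adds $h_i$ by Lemma~\ref{lem::pairing}. This splits every class into two equal halves.
\end{proof}

\subsection{A clique game}

The following is the usual nested-stars argument for building a clique.

\begin{lemma} \label{lem::buildClique}
At the beginning of the game, as the second player, Maker can build $K$ without waste.
\end{lemma}

\begin{proof}
Maker joins $v_0$ to $4^{2d}$ fresh vertices, which form $Y_0$. Until $K$ is complete, Breaker owns at most $e(K) \leq 2 \cdot 4^{2d}$ edges. Let $i \in [d-1]$ and suppose that $Y_{i-1}$ has just been determined. It spans no edge of Maker, and it contains a vertex $v_i$ whose degree in Breaker's graph is at most $4^i$. At least $4^{2d-i+1} - 1 - 4^i \geq 2 \cdot 4^{2d-i}$ edges from $v_i$ to $Y_{i-1}$ are free. Maker claims $4^{2d-i}$ of them, and their other endpoints form $Y_i$.
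\end{proof}

\subsection{A ladder game}

\begin{lemma} \label{lem::buildLadder}
If $L$ is sufficiently large with respect to $d$, then Maker can attach a ladder to any $L$ anchors in his graph without waste.
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if its degree in Breaker's graph is at least $t^2/4$. Maker first builds the $D$ pools by Corollary~\ref{cor::buildPool}. For $i = 1, \ldots, L$ he then plays as follows.
\begin{description}
\item [(1)] In each pool he joins $w_{i-1}$ to two vertices of $U_{S_i}$ which are not yet on the comb and are not heavy. For $i=1$ he takes a fresh vertex as $w_0$.
\item [(2)] He applies Lemma~\ref{lem::pairing} to $s_i$ and the $D$ pairs chosen in (1). The new vertex is $y_i$. In each pair, he names the neighbor of $y_i$ as $x_i$ and the other vertex as $w_i$.
\end{description}
This produces the ladder, provided that the edges required in (1) are available. In what follows, the implied constants depend only on $d$. The ladder has $O(t^3)$ edges, and its new vertices were fresh when Maker began to build it. So only $O(t)$ of them become heavy while he builds it. When Maker needs an edge at $w_{i-1}$, this vertex was fresh or was not heavy at most $6D+2$ moves earlier. Thus Breaker owns at most $t^2/4 + O(1)$ edges at it. At least $t^2$ vertices of $U_{S_i}$ are not on the comb, and at most $t^2/4 + O(t)$ of them are ruled out. For large $L$ a suitable vertex remains.
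\end{proof}

\subsection{A tower game}

\begin{lemma} \label{lem::buildTower}
Maker can build the tower without waste.
\end{lemma}

\begin{proof}
Maker can build a house at any given vertex $p$ without waste. He joins $p$ to two fresh vertices. By Lemma~\ref{lem::pairing} he joins a new vertex $v$ to $p$ and to one of them; call that one $u$ and the other $u'$. By the same lemma he joins a new vertex $w$ to $u'$ and to one of $u$ and $v$. Since $u$ and $v$ were interchangeable, the result is a house.

He builds the bricks in order of increasing level. For $Q_\sigma$, he joins $p_{\sigma^-}$ to fresh vertices $p_\sigma$ and $q_\sigma$, and builds three houses at $p_\sigma$. Using Lemma~\ref{lem::pairing} twice, he joins a new vertex $y$ to $q_\sigma$ and to one of two tops, and a new vertex $y'$ to $q_\sigma$ and to one of the two tops not adjacent to $y$.

It remains to add the hubs. Maker treats the levels in the order $i = \ell, \ldots, 1$, and within level $i$ he adds $h_{i,1}, \ldots, h_{i,r_i}$ in turn. Consider the moment at which $h_{i,j}$ is due. For each node of level $i-1$, take its children $\sigma$ with $\sigma_i \leq n_i/2^{j-1}$. Permuting these children, together with their descendants, gives an automorphism of Maker's current graph which fixes all hubs. Maker divides these children into pairs. He applies Lemma~\ref{lem::pairing} once, to all the corresponding pairs of vertices in the $j$th position on the list. He then renumbers each set of children so that those whose cells were joined to the new vertex come first. The new vertex now has the neighborhood required of $h_{i,j}$.
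\end{proof}

\section{The weak game}
\label{sec::weak}

We now return to the complete $k$-graph on $\mathbb N$. For the strong game we need Maker to be as fast as possible, and also to have some freedom in his last move.

\begin{theorem} \label{th::weak}
As the second player, Maker can build a core in exactly $m$ moves. Moreover, if immediately before his $m$th move he is given a family $W$ of at most $2d+8k$ sets, then he can ensure that neither main port of his core belongs to $W$.
\end{theorem}

\begin{proof}
Maker fixes a set $A$ of $k-2$ vertices and claims only edges which contain $A$. These correspond to the edges of the complete graph on $\mathbb N \setminus A$, of which Breaker claims at most one per turn. On this graph Maker plays in three stages.

\medskip
\noindent \textbf{Stage I:} He builds $X_0$ using Lemma~\ref{lem::buildClique}, Lemma~\ref{lem::buildTower} and Corollary~\ref{cor::buildPool}, in this order.

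\medskip
\noindent \textbf{Stage II:} He extends it to $X_1, \ldots, X_r$ using Lemma~\ref{lem::buildLadder}.

\medskip
\noindent \textbf{Stage III:} He maintains a live node $\sigma$, initially $\emptyset$. For $j = 1, \ldots, M$ he picks a fresh vertex $c_j$ and joins it to its anchor, if it has one. Then, $D$ times in succession, he picks a live child $\tau$ of $\sigma$ for which $c_jp_\tau$ is free, claims this edge, and replaces $\sigma$ by $\tau$. In his very last move he also requires that $A \cup \{p_\tau\} \notin W$ and $A \cup \{q_\tau\} \notin W$.

\medskip
Only Stage III needs justification. While Maker plays at $c_j$, Breaker owns at most $D$ edges at this vertex. The family $W$ excludes at most $2d+8k$ further children, so one of the $N$ live children is always available. In the end Maker's graph is $\Gamma_\sigma$ for some leaf $\sigma$. Hence he owns a core with main ports $A \cup \{p_\sigma\}$ and $A \cup \{q_\sigma\}$, and he has wasted no move.
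\end{proof}

\section{The strong game}
\label{sec::strong}

A \emph{skeleton} consists of a core and two edges which join a vertex outside the core, the \emph{tip}, to its main ports. It has $m+2$ edges. A copy of $G$ is a skeleton together with $d-2$ \emph{side edges}, which join the tip to side ports. We will repeatedly use the fact that, in a skeleton or in a copy of $G$, a vertex of degree less than $20d$ must be the tip.

We begin with two lemmas which limit a player's options after he has been blocked.

\begin{lemma} \label{lem::sameCore}
Let $H_1$ be a core. Let $F$ consist of edges of $H_1$ and of edges which join vertices outside $H_1$ to main ports of $H_1$. Then every skeleton with at most two edges outside $F$ has core $H_1$.
\end{lemma}

\begin{proof}
Let $H_2$ be the core of such a skeleton. Vertices outside $H_1$ have degree at most $4$ in the skeleton, so $V(H_2) = V(H_1)$, and $H_2$ is close to $H_1$. If $H_2 \neq H_1$, then $H_2$ has an edge outside $F$. By Corollary~\ref{cor::cores}(ii), both edges at the tip lie outside $F$ too, a contradiction.
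\end{proof}

\begin{lemma} \label{lem::block}
Let $G_1$ be a copy of $G$ with core $H_1$, and let $e$ be an edge of its skeleton. Let $F$ consist of the other edges of this skeleton and of $i$ side edges of $G_1$. Suppose that some copy $G_2$ of $G$ avoids $e$ and has at most $d-i$ edges outside $F$. Then $i=0$ and $e \notin H_1$.
\end{lemma}

\begin{proof}
Let $H_2$ be the core of $G_2$. A vertex outside $H_1$ has degree at most $i+2$ in $F$, and so at most $d+2$ in $G_2$. Hence $V(H_2) = V(H_1)$, and at least $d-i-2$ of the edges at the tip of $G_2$ lie outside $F$. So $H_2$ has at most two edges outside $F$, and is close to $H_1$. The two cores thus have the same side ports, and at least $d-2-i$ side edges of $G_2$ lie outside $F$.

If $H_2 \neq H_1$, then, as in the previous proof, the skeleton of $G_2$ has at least three edges outside $F$. This makes $d-i+1$ in total, which is too many. So $H_2 = H_1$, and therefore $e \notin H_1$. Since $G_2$ avoids $e$, its tip is not the tip of $G_1$. All $d$ edges at its tip then lie outside $F$, whence $i=0$.
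\end{proof}

\noindent \textbf{Proof of Theorem~\ref{th::main}:}
In view of Proposition~\ref{prop::connected}, it remains to give a strategy for Blue against which Red never completes a copy of $G$. A \emph{threat} is a free edge which would complete a skeleton for Red. A copy of $G$ is \emph{open} if it contains no edge of Blue. The strategy has four stages.

\medskip
\noindent \textbf{Stage I:} In his first $m$ moves Blue builds a core by Theorem~\ref{th::weak}, with the following family $W$. Let $R^-$ consist of Red's first $m$ edges, all of which are known before Blue's $m$th move. Let $H_0$ be a core with as many edges in $R^-$ as possible. If it has fewer than $m-2$, put $W = \emptyset$. Otherwise, fix $H_0^-$ and the sockets of $H_0$ as in Corollary~\ref{cor::cores}(iii). Call a socket \emph{visible} if an edge of $R^- \setminus H_0^-$ touches it. Let $W$ consist of the side ports of $H_0$ and of both members of every visible socket. There are at most four edges in $R^- \setminus H_0^-$, and each touches at most $k$ sockets, so $|W| \leq 2d+8k$.

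Let $R_0$ consist of Red's first $m+1$ edges.

\medskip
\noindent \textbf{Stage II:} As long as there is a threat on Blue's turn, he claims one. If on some turn there is none, he lets $R_*$ denote Red's current $k$-graph and proceeds to Stage III.

\medskip
\noindent \textbf{Stage III:} Call a core $H'$ \emph{relevant} if one of the following holds.
\begin{description}
\item [(R1)] $H' \subseteq R_*$.
\item [(R2)] $R_*$ consists of $m-1$ edges of $H'$ and of two edges which join a single vertex outside $H'$ to a main port and to a side port of $H'$.
\end{description}
Blue names the main ports of his own core $\alpha$ and $\beta$ in such a way that
\begin{description}
\item [$(*)$] if $\beta$ is a port of a relevant core, then $\alpha$ and $\beta$ are the main ports of that core.
\end{description}
He now \emph{attacks}, that is, he picks a fresh vertex $x$ and claims $x\alpha$. If Red replies with $x\beta$, we call this edge \emph{forced}, and Blue attacks again. If Red claims any other edge, Blue proceeds to Stage IV.

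\medskip
\noindent \textbf{Stage IV:} Blue claims $x\beta$, and then joins $x$ to $d-2$ side ports of his core, which completes a copy of $G$. He interrupts this plan at most once in the whole game, as follows. Let $g_1, g_2, \ldots$ be Red's moves, starting with the one which ended Stage III. Suppose that, immediately after $g_i$ with $1 \leq i \leq d-2$, there is an open copy of $G$ of which Red lacks exactly $d-1-i$ edges, and that exactly one of these lies in its skeleton. At the first such moment Blue claims that edge. If $i \geq 2$, he then resumes his plan. If $i=1$, he returns to Stage III as though he had just claimed $x\alpha$; the meaning of $R_*$, $\alpha$ and $\beta$ does not change.

\medskip
Blue can follow Stage I by Theorem~\ref{th::weak}, and $R_0$ is too small to contain a skeleton. He can follow Stage IV because Red makes at most $d$ moves between the choice of $x$ and Blue's last move, while there are $2d$ side ports. The next two claims deal with Stages II and III.

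\begin{claim} \label{cl::types}
Red owns no skeleton during Stage II. If this stage ends, then $R_*$ contains no skeleton and is of one of the following types.
\begin{description}
\item [Type A:] $R_* = R_0$.
\item [Type B:] $R_* = R_0 \cup \{f\}$, where $R_0$ is a skeleton with core $H_1$ minus one edge of $H_1$, and Blue owns the missing edge.
\item [Type C:] $R_* = H_1 \cup \{u_1\pi_1, \ldots, u_s\pi_s, f\}$, where $H_1$ is a core and $R_0 = H_1 \cup \{u_1\pi_1\}$. The $u_j$ are distinct vertices outside $H_1$, each $\pi_j$ is a main port of $H_1$, and Blue owns the edge which joins $u_j$ to the other main port.
\end{description}
\end{claim}

\begin{proof}
If there is no threat at the start of Stage II, we have Type A. Otherwise Blue claims an edge $e$ such that $R_0 \cup \{e\}$ is a skeleton; let $H_1$ be its core.

Suppose that $e \in H_1$. By Lemma~\ref{lem::sameCore}, every skeleton with at most two edges outside $R_0$ contains $e$. So Red's next edge $f$ creates neither a skeleton nor a threat, and we have Type B.

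Suppose that $e \notin H_1$. Assume inductively that, after a move of Blue, Red's $k$-graph is $F = H_1 \cup \{u_1\pi_1, \ldots, u_s\pi_s\}$, with $u_j$ and $\pi_j$ as in Type C. This holds for $s=1$. Consider a skeleton with no edge of Blue and with at most two edges outside $F$. By Lemma~\ref{lem::sameCore} its core is $H_1$. So its tip is none of the $u_j$, and both edges at the tip lie outside $F$. Hence Red's next edge $f$ does not complete a skeleton. If it creates a threat, then $f$ and this threat join a vertex $u_{s+1} \notin V(H_1) \cup \{u_1, \ldots, u_s\}$ to the two main ports of $H_1$, and the induction continues after Blue's reply. If it does not, we have Type C.
\end{proof}

If Stage II never ends, then Red never wins. Assume from now on that it ends.

\begin{claim} \label{cl::ports}
Blue can name his main ports so that $(*)$ holds.
\end{claim}

\begin{proof}
We may assume that there is a relevant core. Note that (R2) can occur only in Type A, because in the other types $R_*$ has at least $m+2$ edges. In Types B and C, vertices outside $H_1$ have degree at most $3$ in $R_*$, so every relevant core is contained in $H_1 \cup \{f\}$.

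We first show that every relevant core $H'$ is close to $H_0$. In each type $H'$ has at least $m-1$ edges in $R_0$, and so at least $m-2$ in $R^-$. Then $H_0$ also has at least $m-2$ edges in $R^-$. Both $V(H')$ and $V(H_0)$ therefore equal the set $V_0$ of vertices of degree at least $3$ in $R^-$. If $H' \subseteq R_0$, then $H'$, and hence $H_0$, contains at least $m-1$ of the $m$ edges of $R^-$, so the two are close. Otherwise, a single core contains all edges of $R_0$ inside $V_0$, namely $H'$ in Type A and $H_1$ in Types B and C. By its maximality, $H_0$ then contains all edges of $R^-$ inside $V_0$. At least $m-2$ of these belong to $H'$, as required.

By Corollary~\ref{cor::cores}, the side ports of a relevant core $H'$ lie in $W$, and its main ports form a socket of $H_0$. Moreover, some edge of $H' \setminus H_0^-$ touches this socket and no other; call such an edge a \emph{marker} of $H'$. We show that at most one socket of a relevant core is not visible.

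In Type A, suppose first that some core satisfies (R2). Then $R_*$ has only $m-1$ edges inside $V_0$, so all relevant cores satisfy (R2). The two edges of $R_*$ which leave $V_0$ show that these cores have a main port in common, and so they have the same socket. Suppose next that all relevant cores satisfy (R1). If the socket of one of them is not visible, then its marker is the unique edge of $R_0 \setminus R^-$, and this edge determines the socket.

In Type B, $R_*$ has at most $m$ edges inside $V_0$, so there is only one relevant core.

In Type C, the socket of $H_1$ is touched by two edges of $R_0 \setminus H_0^-$, namely a marker of $H_1$ and $u_1\pi_1$. One of them lies in $R^-$, so this socket is visible. The edges of $H_1 \setminus H_0^-$ touch no other socket. A relevant core with a different socket must therefore have $f$ as its marker, and $f$ determines that socket.

Blue's main ports are not in $W$. So neither of them is a port of a relevant core, unless it belongs to the one exceptional socket. If there is no exceptional socket, or if Blue's main ports form it, then either naming satisfies $(*)$. Otherwise one of his main ports lies outside it, and he calls that one $\beta$.
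\end{proof}

In Type C, call the edges $u_j\pi_j$ \emph{dead}; in the other types no edge is dead. In Types A and C, let $R_1$ be $R_*$ without its dead edges, so that $e(R_1) = m+1$. Call an edge \emph{new} if it is neither forced nor in $R_*$.

\begin{claim} \label{cl::new}
At any moment of Stages III and IV, let $G'$ be an open copy of $G$ with at most $d$ new edges.
\begin{description}
\item [(a)] If $G'$ contains a forced edge $x\beta$, then $x$ is its tip and its core is not relevant.
\item [(b)] $G'$ contains no dead edge.
\item [(c)] If $G'$ has at most $d-1$ new edges, then $R_*$ is of Type A or C, and $G'$ consists of $R_1$ and exactly $d-1$ new edges.
\end{description}
\end{claim}

\begin{proof}
Let $H'$ be the core of $G'$.

(a) All edges at $x$ other than $x\beta$ are new. So $d_{G'}(x) \leq d+1$, the vertex $x$ is the tip, and $\beta$ is a port of $H'$. If $H'$ were relevant, then by $(*)$ the copy $G'$ would contain Blue's edge $x\alpha$.

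(b) Suppose that $u_j\pi_j \in G'$. By (a), $G'$ has at most one forced edge, so $d_{G'}(u_j) \leq d+3$ and $u_j$ is the tip. It follows that $G'$ has no forced edge and no other dead edge. Apart from $u_j\pi_j$, it thus has at most $d+1$ edges outside $H_1$, and $d-1$ of these contain $u_j$. So $H'$ is close to $H_1$. Since $\pi_j$ is a port of $H'$, Corollary~\ref{cor::cores}(ii) gives $H' = H_1$. But then $G'$ contains Blue's edge from $u_j$ to the other main port.

(c) If $G'$ contained a forced edge, then all its new edges would be at its tip. Its core would then satisfy (R1), contrary to (a). So $G'$ has no forced edge and no dead edge. In Type B it would have at most $d$ edges outside $R_0$, which contradicts Lemma~\ref{lem::block} with $i=0$. In Types A and C the assertion follows, as $e(G') = m+d$ and $e(R_1) = m+1$.
\end{proof}

Suppose now, for a contradiction, that Red wins by completing a copy $G_2$ of $G$. There are two cases.

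\medskip
\noindent \textbf{Case 1:} Blue made no interruption. Since Blue would have won in reply to $g_{d-1}$, Red has claimed at most $d-1$ new edges. By Claim~\ref{cl::new}(c), $G_2 = R_1 \cup \{g_1, \ldots, g_{d-1}\}$. When Stage II ended, Red had neither a skeleton nor a threat. So at least two of the $g_j$ belong to the skeleton of $G_2$. Let $g_i$ be the second to last of them. Then $1 \leq i \leq d-2$, and immediately after $g_i$ the copy $G_2$ called for an interruption, a contradiction.

\medskip
\noindent \textbf{Case 2:} After $g_i$, Blue claimed an edge $e$ of the skeleton of an open copy $G_1$ of $G$. At that moment $G_1$ had at most $i + (d-1-i) = d-1$ new edges. By Claim~\ref{cl::new}(c), it consisted of
$$
F = R_1 \cup \{g_1, \ldots, g_i\}
$$
and of $d-1-i$ free edges. Thus $F$ consists of the skeleton of $G_1$ without $e$, and of $i$ side edges of $G_1$.

After the interruption Red claims at most $d-i$ new edges. Indeed, if $i \geq 2$, then Blue already owns $i$ of the $d$ edges he needs at $x$, and he claims the others in his next $d-i$ moves. If $i=1$, then Red claims only forced edges until Stage IV is entered again, and from then on he has at most $d-1$ moves, counting the one which ends Stage III. In particular $G_2$ has at most $d$ new edges, and so it has no dead edge. If it has no forced edge either, then it avoids $e$ and has at most $d-i$ edges outside $F$. As $i \geq 1$, this contradicts Lemma~\ref{lem::block}.

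Hence $G_2$ contains a forced edge $x'\beta$. By Claim~\ref{cl::new}(a), its tip is $x'$ and its core $H_2$ is not relevant. The vertex $x'$ lies in no edge of $R_1$, and $G_1$ has only $d-1 < \delta(G)$ edges outside $R_1$. So $x' \notin V(G_1)$, and none of $g_1, \ldots, g_i$ contains $x'$. The $d-1$ new edges of $G_2$ at $x'$ were therefore claimed after the interruption. This forces $i=1$ and $H_2 \subseteq F$. Hence $H_2$ is the core of $G_1$, and $F$ consists of $H_2$ and of two edges which join the tip of $G_1$ to a main port and to a side port.

If $g_1 \notin H_2$, then $H_2 \subseteq R_1$, so $H_2$ satisfies (R1). If $g_1 \in H_2$, then $R_1 = F \setminus \{g_1\}$ contains no core. Then $R_*$ is of Type A and equals $R_1$, so $H_2$ satisfies (R2). Either way $H_2$ is relevant, a contradiction.

\medskip
So Red never wins against this strategy, and the game is a draw. \hfill $\Box$

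\bigskip
\noindent \textbf{Proof of Corollary~\ref{cor::finite}:}
Red wins for large $n$ by Ramsey's Theorem and strategy stealing. On the other hand, Blue can follow the above strategy as long as fresh vertices exist, and Red does not win during that time. A round in which Red claims one of the edges $u_j\pi_j$ and Blue blocks uses at most one fresh vertex. The same holds for an attack together with its forced reply. The number of all other moves is bounded in terms of $m$ and $d$, and each of them uses at most $k$ fresh vertices. Hence fresh vertices remain available for at least $n-C$ rounds, where $C$ depends only on $G$. \hfill $\Box$

\section{Concluding remarks and open problems}
\label{sec::open}

\begin{description}
\item [Regular targets.] In our target, $z$ is the only vertex of degree less than $20d$. This gap is what identifies the tip in Section~\ref{sec::strong} and keeps Red from profiting from his forced edges. Is there a regular graph $G$ for which ${\mathcal R}^{(2)}(G,\aleph_0)$ is a draw? Is there a vertex-transitive one?

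\item [Dense targets.] Theorem~\ref{th::main} does not decide Beck's problem. Our graphs are very large compared with $d$, and most of their edges serve to make the construction free of waste. For large cliques no such construction exists, because Maker needs exponentially many moves in $q$ to build $K_q$~\cite{BeckRamsey}. A natural intermediate question is whether, for some fixed $\varepsilon > 0$, there are arbitrarily large drawn targets with $\delta(G) \geq \varepsilon |V(G)|$.

\item [A head start for Red.] Blue's strategy has no move to spare. Given $t \geq 1$, is there a graph for which Blue still forces a draw when Red begins with $t$ extra edges? An approach along our lines would seem to need a version of Proposition~\ref{prop::rigid} which allows more than two broken edges. Ladders do not provide one, since exchanging $w_i$ and $x_i$ in a comb breaks only three edges.
\end{description}

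\end{document}
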